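\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{theo}[lem]{Theorem}
\def\R{{\mathbf R}}
\def\eps{\varepsilon}
\def\lam{\lambda}
\def\pp{\partial}

\begin{document}

\title{Dynamics of an impact oscillator near a graze of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the low-velocity dynamics of a one degree of freedom impact oscillator near a graze of any finite order, extending Chillingworth's analysis of the quadratic, cubic and quartic cases. If the acceleration at the obstacle is negative just before its zero, a unique smooth arc bounds the region of chatter that ends before the zero, and we give its multipliers explicitly. This fails for some zeros of infinite order. We then unfold the quintic graze, which occurs in generic two-parameter families. For every restitution coefficient in $(0,1)$, infinitely many bifurcation curves issue from it. For one of its two signs they accumulate geometrically on a single curve of critical chatter, along which the restitution coefficient is an invariant of topological conjugacy. Thus no finite list of local portraits covers two-parameter families. The methods are weighted rescaling and an order-preserving property of the impact map.
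\end{abstract}

\section{Introduction}

Gears, cams and valves contain parts that repeatedly strike a rigid stop, and the resulting noise and wear have prompted a large literature: see the books of Brogliato~\cite{BR} and di Bernardo \emph{et al.}~\cite{BBCK}. The simplest model is the one degree of freedom \emph{impact oscillator}
\begin{equation}\label{e:eqn}
\ddot x=F(t,x,\dot x),\qquad x\ge0,
\end{equation}
in which a particle reaching $x=0$ with speed $W$ leaves with speed $\rho(W)$. We take $F$ and $\rho$ to be smooth ($C^\infty$), with $\rho(0)=0$ and \emph{restitution coefficient} $r=\rho'(0)\in(0,1)$. Periodically forced oscillators with a clearance are included, but periodicity will play no part.

The singularities caused by \emph{grazing}, that is contact at zero velocity, were studied by Nordmark~\cite{N}, Whiston~\cite{W} and Chillingworth~\cite{C02}. Motion at low velocity is governed by the acceleration at the obstacle,
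\[
a(t):=F(t,0,0).
\]
Where $a<0$ the particle can \emph{chatter}, coming to rest after infinitely many impacts in finite time: see Budd \emph{et al.}~\cite{BD} and Nordmark \emph{et al.}~\cite{NP}. A zero of $a$ of order $k$ gives a graze with contact of order $k+2$. For $k=1$, Budd \emph{et al.}~\cite{BD} used an approximation to find an invariant curve of orbits whose chatter ends exactly at the zero. Chillingworth~\cite{C10} proved its existence by a blow-up, treated $k=2$ (the \emph{swan point}), and described the one-parameter unfolding of that case by two local portraits, one for each sign.

Later work has concentrated on periodic orbits. Dankowicz \emph{et al.}~\cite{DF} review a theory, due to Nordmark and Kisitu, of periodic orbits whose chatter ends at the instant of release. Alzate \emph{et al.}~\cite{APB} found a cascade of grazing bifurcations, numerically and semi-analytically, when complete chatter is interrupted. The idea of such a cascade is therefore not new. Recent studies of degenerate grazing include Simpson \emph{et al.}~\cite{SG} on resonance at a quadratic graze, and Lu~\cite{L} on high-order contact in continuous piecewise-smooth flows, where there are no impacts. We know of no extension of the local theory of~\cite{C10} to $k\ge3$.

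In this paper we make that extension, in two directions. First, Theorems~\ref{t:neg} and~\ref{t:pos} give the fate of every orbit near a zero of $a$ of any finite order. Together with the known nondegenerate case, they cover every point of an analytic oscillator with $a\not\equiv0$. Proposition~\ref{p:flat} shows that the hypothesis of finite order cannot be dropped.

Second, we pass from one-parameter to two-parameter families, where triple zeros occur. We show that a triple zero creates a whole cascade locally (Theorems~\ref{t:cascade} and~\ref{t:reverse}). For a positive triple zero we determine, throughout the region of parameters with three zeros, the fate of the orbit released from rest at the first zero. Each of its bifurcations occurs on exactly one curve, whatever the value of $r$. On the limiting curve $r$ is a topological invariant (Theorem~\ref{t:modulus}). These phenomena recur in the versal unfolding of every zero of order $k\ge4$.

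The blow-up in Section~\ref{s:degen} is a weighted version of that in~\cite{C10}. The modulus is an analogue of the invariant of Palis~\cite{P} for saddle connections. The main additional tool is a choice of coordinates in which the impact map of the polynomial model preserves order.

\section{The local impact map}

We write $X\asymp Y$ if $X/Y$ lies between two positive constants, and use $K$ for positive constants.

\subsection{Returns and escape}

We work in a short window of time, with small velocities. A point $w=(\tau,v)$, $v\ge0$, represents the solution of the differential equation in~\eqref{e:eqn} with $x(\tau)=0$ and $\dot x(\tau)=v$.

Suppose this solution is positive just after $\tau$. If it has a next zero $\tau_1$ in the window, reached with speed $W$, we call this a \emph{return} and put
\[
G(\tau,v)=(\tau_1,\rho(W)).
\]
The return is \emph{transverse} if $W>0$ and a \emph{graze} if $W=0$. If there is no return, $G(w)$ is undefined and $w$ \emph{escapes}. If $v=0$ and $a<0$ just after $\tau$, we put $G(w)=w$. This is the map of~\cite{C10}, restricted to the window.

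\begin{lem}\label{l:escape}
Let the window be sufficiently short. If $a>0$ on $(t_0,t_1)$ and $x(t_0)\ge0$, $\dot x(t_0)\ge0$, then $x>0$ on $(t_0,t_1]$.
\end{lem}

\begin{proof}
Along the solution, $\ddot x=a(t)+b_0(t)x+b_1(t)\dot x$ with uniformly bounded $b_0,b_1$. On a short window, the solutions of the homogeneous equation with data $(1,0)$ or $(0,1)$ at any instant are positive at all later instants. Now use variation of constants.
\end{proof}

\subsection{The bouncing ball}

All our limiting systems have the form $\ddot x=-g(t)$, $\rho(W)=rW$. Put $h=\tau_1-\tau$ and
\begin{equation}\label{e:VW}
V=\frac1h\int_0^h(h-y)\,g(\tau+y)\,dy,\qquad
W=\frac1h\int_0^h y\,g(\tau+y)\,dy .
\end{equation}
Since $x(\tau+h)=h(v-V)$, the return occurs at the first $h>0$ with $V=v$, and its speed is $W$. Regarding $V,W$ as functions of $(\tau,\tau_1)$, we have
\begin{equation}\label{e:twist}
\pp V/\pp\tau_1=W/h,\qquad \pp W/\pp\tau=-V/h .
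\end{equation}
Hence $W\,dW\wedge d\tau_1=V\,dV\wedge d\tau$, and $G$ multiplies the form $v\,dv\wedge d\tau$ by $r^2$.

Where $g>0$ we shall also use the coordinate $q=v/g(\tau)$. If $g$ is positive and nondecreasing during a flight from $(\tau,q)$ to $(\tau_1,q_1)$, then~\eqref{e:VW} gives
\begin{equation}\label{e:mono}
h\le2q,\qquad q_1\le rq .
\end{equation}
Both inequalities are reversed if $g$ is positive and nonincreasing.

\section{Nondegenerate chatter}

Near a point $(\tau,0)$ with $a(\tau)<0$, the map $G$ extends to a local diffeomorphism that fixes the axis $v=0$ pointwise, with normal multiplier $r$. A neighbourhood of the point is smoothly foliated by the stable manifolds of these fixed points~\cite[Section 3]{C10}. This follows from~\cite{HPS,T}, and it remains true with parameters, which only enlarge the manifold of fixed points.

Let $w=(\tau,v)$ have $v>0$ or $a(\tau)\ne0$. We call $w$ \emph{regular} if its orbit never escapes, has only transverse returns, and converges to a point $(\pi(w),0)$ with $a(\pi(w))<0$. Thus $\pi(w)$ is the time at which chatter ends.

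\begin{prop}\label{p:regular}
In a smooth family of oscillators, regularity is an open condition on the point and the parameters, and $\pi$ is smooth in both. Where $v>0$, its level sets are smooth curves.
\end{prop}

\begin{proof}
Near the limit point this is the result just quoted. It is carried back to $w$ by finitely many transverse returns. Each of these depends smoothly on the data, and is a local diffeomorphism if it starts with $v>0$. If $v=0$ and $a(\tau)>0$, Lemma~\ref{l:escape} excludes short returns for nearby data.
\end{proof}

By~\eqref{e:mono}, if $g$ is positive and nondecreasing on $[\tau,\infty)$, then every point $(\tau,v)$ is regular for the bouncing ball.

\section{Degenerate chatter of arbitrary order}\label{s:degen}

Let $a$ have a zero of order $k\ge1$ at $t=0$. After scaling $x$, its leading term is $\pm t^k$. We measure size by $\|w\|=|\tau|+v^{1/(k+1)}$. The substitution $t\to st$, $x\to s^{k+2}x$ replaces $F$ and $\rho$ by
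\begin{equation}\label{e:scale}
F_s(t,x,v)=s^{-k}F(st,s^{k+2}x,s^{k+1}v),\qquad
\rho_s(W)=s^{-k-1}\rho(s^{k+1}W).
\end{equation}
These are smooth in $s$ through $s=0$, where they reduce to the bouncing ball $\ddot x=\pm t^k$. We call this the \emph{model}.

\subsection{The case $a<0$ before the zero}

We shall see that the equation
\begin{equation}\label{e:lam}
r=\lam^{k+1}\,\frac{\sum_{j=0}^k(k+1-j)\lam^j}{\sum_{j=0}^k(j+1)\lam^j}
\end{equation}
has a unique root $\lam\in(0,1)$. Put
\begin{equation}\label{e:mu}
\mu=r^2\lam^{-2k-3}.
\end{equation}
For $\tau<0$ we use the coordinates $s=-\tau$ and $u=v/s^{k+1}$.

\begin{theo}\label{t:neg}
Suppose $a<0$ just before $0$. Then $\mu>1$, and the following hold in a punctured neighbourhood of the origin.
\begin{enumerate}
\item[(i)] The points whose orbits converge to the origin form an invariant arc $\gamma$ given by $u=\Gamma(s)$, where $\Gamma$ is smooth at $s=0$ and $\Gamma(0)>0$. Along $\gamma$ the ratio of successive impact times tends to $\lam$. The offset $z:=u-\Gamma(s)$ has limiting multiplier $\mu$.
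\item[(ii)] Every point with $\tau<0$ and $z<0$ is regular, and $-\pi\asymp s|z|^{\nu}$, where $\nu=\log(1/\lam)/\log\mu$.
\item[(iii)] Every other point $w$ makes a finite number $n$ of returns at negative times. If $\tau<0$ then $n=\log^+(1/z)/\log\mu+O(1)$. For even $k$, the point is regular with $\pi\asymp\lam^n\|w\|$. For odd $k$, its orbit makes at most one further return and then escapes from a point of size $\asymp\lam^n\|w\|$.
\item[(iv)] For odd $k$ there are smooth germs $\zeta_i$, $i\ge0$, with $\zeta_i(0)\downarrow0$ and the following property. For each $i$ and all sufficiently small $s$, a point with $v>0$ has more than $i$ returns if and only if $z\le\zeta_i(s)$. Return number $i+1$ is a graze exactly when equality holds.
\end{enumerate}
In a smooth family in which the zero keeps its order, $\Gamma$ and $\zeta_i$ are smooth in the parameters and the estimates are locally uniform.
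\end{theo}

For $k=1,2$ the arc $\gamma$ is the one found in~\cite{C10}. For odd $k$ the arc $z=\zeta_0(s)$ is the discontinuity set of $G$.

\subsubsection{Proof of Theorem~\ref{t:neg}}

The model has $g(t)=(-t)^k$, and the point $(s,u)$ becomes the point $(-1,u)$ for the system $F_s$. For flights from $\tau=-1$ in the model,
\[
V(h)=h\int_0^1(1-\sigma)(1-h\sigma)^k\,d\sigma,\qquad
W(h)=h\int_0^1\sigma(1-h\sigma)^k\,d\sigma .
\]
We have $V'>0$ on $[0,1]$. Put $\bar u=V(1)$. If $k$ is odd, then $hW(h)$ decreases strictly to $-\infty$ for $h>1$. By~\eqref{e:twist}, $V$ then has a unique critical point, a nondegenerate maximum, with value $u_P>\bar u$. If $k$ is even, put $u_P=\bar u$.

\medskip\noindent\emph{The blown-up map.}
Fix $u_+<\bar u$. For the system $F_s$, the function $x(-1+h)/h$ is smooth in $(s,u,h)$ and equals $u-V(h)$ at $s=0$. So for $0\le u\le u_+$ and small $|s|$ the flight time $h(s,u)$ is smooth, and it vanishes at $u=0$. Hence $G$ takes the smooth form
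\[
(s,u)\mapsto\bigl(s\Lambda(s,u),\,uM(s,u)\bigr),\qquad \Lambda=1-h .
\]
At $s=0$ we have $u=V(h)$ and
\[
M(0,u)=\frac{rW(h)}{(1-h)^{k+1}V(h)}
=\frac r{1-h}\cdot
\frac{\int_0^1\sigma\bigl(\frac{1-h\sigma}{1-h}\bigr)^k d\sigma}
{\int_0^1(1-\sigma)(1-h\sigma)^k\,d\sigma}.
\]
In the last fraction the numerator increases with $h$ and the denominator decreases. Thus $M(0,u)$ has positive derivative and runs from $r$ to $\infty$, and $\varphi(u):=uM(0,u)$ is an increasing diffeomorphism $[0,\bar u)\to[0,\infty)$.

It follows that $\varphi$ has a unique positive fixed point $u_*$, given by $M(0,u_*)=1$, and that $\varphi'(u_*)>1$. Evaluating the integrals with $\lam=1-h$ turns $M=1$ into~\eqref{e:lam}. Since $v\,dv\wedge d\tau=s^{2k+2}u\,ds\wedge du$ is multiplied by $r^2$ in the model, we get $\lam^{2k+3}\varphi'(u_*)=r^2$. So $\varphi'(u_*)=\mu$.

The point $(0,u_*)$ is therefore a hyperbolic saddle. Its stable manifold is a smooth graph $u=\Gamma(s)$, which defines $\gamma$. From now on we take $u_+$ so close to $\bar u$ that $u_+>u_*$ and $\varphi(u_+)>u_P$.

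\medskip\noindent\emph{The strip $u\le u_+$.}
Choose $u_-\in(0,u_*)$. For $u\le u_-$ and small $s$, the factor $M$ is bounded above by a constant less than $1$, and $\Lambda=1-O(u)$ is bounded away from $0$. So such points are regular, with $-\pi\asymp s$.

For $u_-\le u\le u_+$, invariance of $\gamma$ allows us to write the map as
\begin{equation}\label{e:saddle}
(s,z)\mapsto(s\Lambda,\,zL),
\end{equation}
with $L$ smooth. At $s=0$,
\[
L=1+u\,\frac{M(0,u)-1}{u-u_*}>1 .
\]
For small $s$, therefore, $L$ is uniformly greater than $1$ and $\Lambda$ is uniformly less than $1$.

An orbit with $z\ne0$ thus keeps the sign of $z$ and leaves $[u_-,u_+]$ after some number $l$ of steps, with $|z_l|\asymp1$. The sum $\sum_{j<l}(s_j+|z_j|)$ is bounded by comparison with geometric series. As $\Lambda=\lam+O(s+|z|)$ and $L=\mu+O(s+|z|)$, it follows that
\begin{equation}\label{e:distort}
s_j\asymp\lam^js,\qquad z_j\asymp\mu^jz\qquad(0\le j\le l).
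\end{equation}
In particular $l=\log(1/|z|)/\log\mu+O(1)$. This proves (ii).

\medskip\noindent\emph{The remaining region.}
Orbits with $z>0$ enter the set $E=\{\tau\ge0\}\cup\{u\ge u_+\}$. Rescaling with $\|w\|$ in place of $s$ in~\eqref{e:scale}, we need only consider the compact set $E_1=E\cap\{\|w\|=1\}$ and systems close to the model.

In the model, a point of $E_1$ has a return at a time $\le0$ only if $u_+\le u\le\bar u$. That return is transverse. It leads either to $u>u_P$, or to time $0$ with positive velocity. In both cases the next flight stays clear of the obstacle up to and including time $0$, and for odd $k$ it never returns.

If $k$ is even, every flight of the model ends transversely, and $g$ increases for $t>0$. So all points of $E_1$ are regular with $\pi>0$. By Proposition~\ref{p:regular} and compactness the same holds for nearby systems, with $\pi\asymp1$ and a bounded number of returns at negative times.

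If $k$ is odd, choose $T_0$ so large that all the model solutions under consideration have $\dot x(T_0)>0$. For nearby systems, Lemma~\ref{l:escape} shows that a flight which has not returned by time $T_0$ escapes, and that a return at a time $\ge0$ is the last. The nondegenerate maximum of $V$ persists. So the points with $\tau<0$ that return are those on or below a smooth arc $u=\Gamma(s)+\zeta_0(s)$ through $(0,u_P)$, and the return is a graze exactly on this arc.

By compactness, each point of $E_1$ then has at most one return, also for nearby systems. That return has size $\asymp1$, since returns close to time $0$ have speed bounded away from zero.

Together with~\eqref{e:distort}, this proves (iii). It also shows that no orbit off $\gamma$ converges to the origin, which completes (i).

\medskip\noindent\emph{The grazing arcs.}
Let $k$ be odd and $i\ge1$. A point has more than $i$ returns exactly when the first $i$ points of its orbit lie in the strip $u\le u_+$ and the next satisfies $z\le\zeta_0(s)$. As $s\to0$, the corresponding iterate of $u$ converges in $C^1$ to $\varphi^i(u)$. The Implicit Function Theorem gives $\zeta_i$, with $\zeta_i(0)=\varphi^{-i}(u_P)-u_*\downarrow0$. This proves (iv).

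Every construction above is smooth and locally uniform in additional parameters. \qed

\subsection{The case $a>0$ before the zero}

If $k$ is even, every point escapes at once, by Lemma~\ref{l:escape}. For odd $k$ the foliation found in~\cite{C10} for $k=1$ is present at every order.

\begin{theo}\label{t:pos}
Suppose $k$ is odd and $a>0$ just before $0$. Then every point $w\ne(0,0)$ near the origin is regular, with $\pi(w)\asymp\|w\|$. The level sets of $\pi$ are smooth arcs foliating a punctured neighbourhood of the origin, and each joins the negative to the positive $\tau$-axis.
\end{theo}

\begin{proof}
Write $w=(R\hat\tau,R^{k+1}\hat v)$, with $\hat w=(\hat\tau,\hat v)$ on the closed upper unit semicircle. In the model $\ddot x=-t^k$, a flight is convex and increasing while $t<0$, and strictly concave afterwards. So it ends transversely at a positive time, after which $g=t^k$ is positive and increasing. Hence every $\hat w$ is regular for the model.

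By Proposition~\ref{p:regular} and compactness, $\pi(w)=R\,\Theta(R,\hat w)$ for small $R$, where $\Theta$ is positive and smooth up to $R=0$. Thus $\pp\pi/\pp R>0$, and each small level set is the graph of a smooth function $R(\hat w)$ over the whole semicircle.
\end{proof}

\subsection{Zeros of infinite order}

\begin{prop}\label{p:flat}
For each $r\in(0,1)$ there is a smooth function $a$, negative for $t<0$ and flat at $0$, with the following property. For $\ddot x=a(t)$, $\rho(W)=rW$, the set of points whose orbits converge to the origin has interior points arbitrarily close to the origin.
\end{prop}

\begin{proof}
Fix $p\in(r,1)$ and put $b=r/p$. Take a smooth $g>0$ with $g(\sigma+1)=p\,g(\sigma)$. Let $V,W$ be given by~\eqref{e:VW} with $\tau=0$, $h=1$. By concentrating $g|_{[0,1]}$ near the point $1/(1+b)$, we can arrange that $V=bW$ and that $g(0)/W$ is as small as we please.

For the bouncing ball $y''=-g(\sigma)$, the map $(\sigma,v)\mapsto(\sigma_1-1,v_1/p)$ then fixes $(0,V)$. Its linearisation is
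\[
\delta\sigma_1=\frac{(g(0)-V)\,\delta\sigma+\delta v}{W},\qquad
\frac{\delta v_1}p=b\bigl(g(1)\,\delta\sigma_1-\delta v-g(0)\,\delta\sigma\bigr).
\]
The determinant is $b^2$ and the trace is $(1+r)g(0)/W-2b$. Both eigenvalues are close to $-b$, so the fixed point attracts. Hence an open set of orbits satisfies $\sigma_n-n\to0$ and $v_n\asymp p^n$.

Now apply the classical projective substitution $t=-1/\sigma$, $x=y/\sigma$ for $\sigma>0$. It gives $\ddot x=\sigma^3y''$, and $\dot x=\sigma y'$ at impacts, so it preserves the restitution law. The function $a(t)=-\sigma^3g(\sigma)$ is flat at $t=0$, and all the orbits above converge to the origin. The images of the open set under iteration are open and approach the origin.
\end{proof}

\section{Unfolding the dynamics at a triple zero}

Let $F$ and $\rho$ depend smoothly on $\eps\in\R^2$, and let $a(t;0)$ have a zero of order $3$ at $t=0$. We call the unfolding \emph{versal} if $\eps\mapsto(a(0;\eps),a'(0;\eps))$ is a local diffeomorphism. We call it \emph{positive} or \emph{negative} according to the sign of $a'''(0;0)$. For example,
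\[
\ddot x+x=\sin t-b\sin2t,\qquad x\ge c,
\]
is a positive versal unfolding at $(b,c)=(\frac12,0)$.

By the Malgrange preparation theorem~\cite{GG},
\[
a=e(t,\eps)\bigl((t-t_\eps)^3+p_1(t-t_\eps)+p_0\bigr),\qquad e(0,0)\ne0,
\]
and versality makes $(p_0,p_1)$ coordinates on parameter space. Outside the cusp $4p_1^3+27p_0^2=0$ there is a single simple zero. Inside it there are three zeros $A<B<C$, and we use the coordinates
\[
\eta=C-A,\qquad \theta=\frac{B-A}{C-A}\in(0,1).
\]
The two branches $\theta=0,1$ of the cusp consist of swan points. We also write $A,C$ for the points $(A,0),(C,0)$.

The parameter $\eps$ is a smooth function of $(\eta,\theta)$. Hence the substitution $t\to A+\eta t$, $x\to|e(0,0)|\eta^5x$ produces a family which is smooth for $\eta\ge0$, $0\le\theta\le1$. At $\eta=0$ it is the bouncing ball
\begin{equation}\label{e:cubic}
\ddot x=\pm\,t(t-\theta)(t-1).
\end{equation}
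In this section and the next, $\lam$ and $\mu$ are the multipliers for $k=1$, so that
\begin{equation}\label{e:k1}
r=\frac{\lam^2(2+\lam)}{1+2\lam},\qquad
\mu=\frac{(2+\lam)^2}{\lam(1+2\lam)^2}.
\end{equation}

\subsection{Positive triple zero}

Here Theorem~\ref{t:neg} applies at both $A$ and $C$, and gives arcs $\gamma_A$ and $\gamma_C$. Any motion that comes to rest before time $A$ leaves the obstacle at that time. It then follows the orbit of $A$ under $G$, which we call the \emph{release orbit}. We call this orbit regular if its first return is a transverse return to a regular point.

\begin{theo}\label{t:cascade}
For a positive versal unfolding there are $\eta_0>0$ and smooth functions
\[
1>\theta_1(\eta)>\theta_2(\eta)>\dots>\theta_\infty(\eta)>0\qquad(0\le\eta\le\eta_0),
\]
with $\theta_1(0)=(7-2\sqrt6)/5$, such that the following hold for $0<\eta\le\eta_0$.
\begin{enumerate}
\item[(i)] The release orbit has an $n$th return if and only if $\theta\le\theta_n(\eta)$. This return is a graze if and only if $\theta=\theta_n(\eta)$.
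\item[(ii)] For $\theta=\theta_\infty(\eta)$ the release orbit converges to $C$ along $\gamma_C$. For $\theta<\theta_\infty(\eta)$ it is regular and comes to rest between $B$ and $C$.
\item[(iii)] $\theta_n(\eta)-\theta_\infty(\eta)\asymp\mu^{-n}$ uniformly in $n$ and $\eta$, where $\mu$ is evaluated at $(\eta,\theta_\infty(\eta))$.
\end{enumerate}
\end{theo}

We first analyse~\eqref{e:cubic} and then perturb.

\subsection{Order preservation in the cubic model}

Take the plus sign in~\eqref{e:cubic}, and for this subsection allow any $r>0$. For $\theta<1$ we rescale so that $B=0$, $C=1$ and $A=-\alpha$, where $\alpha=\theta/(1-\theta)$. Then
\[
g(t)=(t+\alpha)\,t\,(1-t).
\]
For $0<\tau<1$ we use the coordinates $(\tau,q)$, where $q=v/g(\tau)>0$.

\begin{lem}\label{l:order}
There are smooth functions $0<Q_-(\tau,\alpha)<Q_+(\tau,\alpha)$, with negative partial derivatives, having the following properties.
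\begin{enumerate}
\item[(i)] The point $(\tau,q)$ returns before time $1$ if and only if $q<Q_-$. It returns at all if and only if $q\le Q_+$, with a graze exactly when $q=Q_+$.
\item[(ii)] For $q<Q_-$, the flight time $h$ and the new coordinate $q_1$ have positive partial derivatives with respect to each of $\tau$, $q$ and $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{e:VW}, the return is determined by
\begin{equation}\label{e:q}
q=\frac1h\int_0^h(h-y)\hat g(y)\,dy,\qquad
\hat g(y)=\Bigl(1+\frac y{\tau+\alpha}\Bigr)\Bigl(1+\frac y\tau\Bigr)\Bigl(1-\frac y{1-\tau}\Bigr).
\end{equation}
For $h<1-\tau$ all three factors are positive. The right hand side of the first equation then has positive derivative in $h$ and negative derivatives in $\tau$ and $\alpha$. This gives the claim about $h$. Next,
\[
q_1=\frac rh\int_0^h(h-y)\Bigl(1-\frac y{\tau_1+\alpha}\Bigr)\Bigl(1-\frac y{\tau_1}\Bigr)\Bigl(1+\frac y{1-\tau_1}\Bigr)dy .
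\]
This expression has positive derivatives in $h$, $\tau_1$ and $\alpha$, taken as independent variables. Since $\tau_1=\tau+h$, (ii) follows.

Putting $h=1-\tau$ in~\eqref{e:q} gives
\[
Q_-=h\int_0^1(1-\sigma)^2\Bigl(1+\frac{h\sigma}{\tau+\alpha}\Bigr)\Bigl(1+\frac{h\sigma}\tau\Bigr)d\sigma ,
\]
which has negative derivatives in $\tau$ and $\alpha$.

Let $Q_+$ be the maximum over $h$ of the right hand side of the first equation in~\eqref{e:q}. By~\eqref{e:twist}, it is nondegenerate and is attained at the unique $h>1-\tau$ for which $\int_0^hy\hat g\,dy=0$. To differentiate $Q_+$ we may keep this $h$ fixed. Its derivative with respect to the coefficient $1/(1-\tau)$ in $\hat g$ is clearly negative.

Let $c$ be either of the other coefficients $1/(\tau+\alpha)$ and $1/\tau$, and put $\chi(y)=(h-y)/(1+cy)$. Then
\[
\frac{\pp Q_+}{\pp c}=\frac1h\int_0^h\chi(y)\,y\hat g\,dy
=\frac1h\int_0^h\bigl(\chi(y)-\chi(1-\tau)\bigr)\,y\hat g\,dy>0,
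\]
because $\chi$ decreases and $\hat g$ changes from positive to negative at $y=1-\tau$. Hence $Q_+$ has negative derivatives in $\tau$ and $\alpha$.
\end{proof}

Now let $(\tau_n,q_n)$ denote the $n$th return of the release orbit. With $y=t+\alpha$, the first flight is
\[
x=\tfrac1{60}\,y^3\bigl(3y^2-5(2\alpha+1)y+10\alpha(\alpha+1)\bigr).
\]
It returns if and only if $\alpha\le\alpha_1:=(\sqrt6-1)/2$, that is $\theta\le(7-2\sqrt6)/5$. It does so at $y=T$, where
\begin{equation}\label{e:first}
D=\sqrt{25-20\alpha-20\alpha^2},\qquad T=\frac{10\alpha+5-D}6,\qquad \tau_1=\frac{4\alpha+5-D}6 .
\end{equation}
Using the quadratic equation for $T$, we find that at this return
\begin{equation}\label{e:data}
W=\frac{T^3D}{60},\qquad g=\frac{T^2(D-T)}{10},\qquad \dot g=\frac{3T(D-3T)}{10}.
\end{equation}
We have $\tau_1<1$ if and only if $\alpha<\frac23$. In that range $D>T$ and
\[
q_1=\frac r6\Bigl(\frac1T-\frac1D\Bigr)^{-1}.
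\]
Since $T$ increases with $\alpha$ and $D$ decreases, both $\tau_1$ and $q_1$ have positive derivative in $\alpha$. Also $q_1\to\infty$ as $\alpha\uparrow\frac23$.

\begin{prop}\label{p:model}
There is a strictly decreasing sequence $\alpha_n\to\alpha_\infty\ge0$ such that the release orbit has an $n$th return if and only if $\alpha\le\alpha_n$. This return is a graze exactly when $\alpha=\alpha_n$, and there the local minimum value of the solution through the graze has positive derivative in $\alpha$.

If $r>1$ then $\alpha_\infty=0$. If $r<1$ then $\alpha_\infty>0$, and the release orbit is regular for $\alpha<\alpha_\infty$ and converges to $C$ for $\alpha=\alpha_\infty$.
\end{prop}

\begin{proof}
First let $\alpha$ be small. The substitution $t\to\alpha t$, $x\to\alpha^4x$ gives $g=(t+1)t(1-\alpha t)$. At $\alpha=0$ the release orbit first returns at $t=1$, and from then on $g$ is positive and increasing. So it has infinitely many transverse returns, and it is regular if $r<1$. Consequently, for each $n$, the first $n$ returns precede $C$ when $\alpha$ is small enough. If $r<1$, the orbit is regular for all small $\alpha$.

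We claim that for each $n$ there is $\hat\alpha_n>0$ with the following properties:
\begin{itemize}
\item the first $n$ returns exist and precede $C$ if and only if $\alpha<\hat\alpha_n$;
\item on this interval $\pp_\alpha\tau_n\ge\pp_\alpha\tau_1>0$ and $\pp_\alpha q_n>0$;
\item $q_n\to\infty$ as $\alpha\uparrow\hat\alpha_n$.
\end{itemize}
This holds for $n=1$ with $\hat\alpha_1=\frac23<\alpha_1$. Assume it for $n$. By Lemma~\ref{l:order}, the functions $q_n-Q_\pm(\tau_n,\alpha)$ have positive derivative on $(0,\hat\alpha_n)$. They are negative for small $\alpha$ and tend to $+\infty$ at $\hat\alpha_n$. So each has a unique zero, which is simple. Call these zeros $\hat\alpha_{n+1}$ for $Q_-$ and $\alpha_{n+1}$ for $Q_+$. Then
\[
\hat\alpha_{n+1}<\alpha_{n+1}<\hat\alpha_n .
\]
Lemma~\ref{l:order}(ii) gives the derivative inequalities for $n+1$. As $\alpha\uparrow\hat\alpha_{n+1}$ we have $\tau_{n+1}\to1$ with positive limiting speed, so $q_{n+1}\to\infty$. This proves the claim.

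A return at a time $\ge1$ is the last, so there is no return number $n+1$ when $\alpha\ge\hat\alpha_n$. The first paragraph of the proposition follows. The assertion about the minimum is the simplicity of the zero of $q_n-Q_+$, and for $n=1$ it follows from the formula for the first flight.

For $0<\alpha\le\alpha_\infty$ there are infinitely many transverse returns. Then $\tau_n\uparrow\tau_\infty\le1$, and the flight times and velocities tend to zero.

Suppose $r>1$. If $\tau_\infty<1$, then~\eqref{e:VW} gives $q_n\to0$ and $q_{n+1}/q_n\to r$. If $\tau_\infty=1$, the reversed form of~\eqref{e:mono} gives $q_n\to0$ and eventually $q_{n+1}\ge rq_n$. Both are impossible, so $\alpha_\infty=0$.

Suppose $r<1$. Then $\alpha_\infty>0$, by the first paragraph of the proof. The inequality $\pp_\alpha\tau_n\ge\pp_\alpha\tau_1$ makes $\tau_\infty$ strictly increasing in $\alpha$. So for $\alpha<\alpha_\infty$ we have $\tau_\infty<1$, and the orbit is regular. At $\alpha_\infty$ it is not regular, since regularity is open. Therefore $\tau_\infty=1$ there.
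\end{proof}

For $r<1$ and $\alpha=\alpha_\infty$, the release orbit eventually lies on $\gamma_C$, by Theorem~\ref{t:neg}(i). Let $(s_j,z_j)$ be the coordinates at $C$ of its $j$th return. We need their derivatives with respect to $\alpha$, and also with respect to a velocity $\beta$ given to the particle at time $A$.

\begin{lem}\label{l:trans}
At $\alpha=\alpha_\infty$, $\beta=0$, we have $\pp_\alpha z_j>0$ and $\pp_\beta z_j>0$ for all large $j$. Moreover $(1+|\pp_\alpha s_j|)/\pp_\alpha z_j\to0$ as $j\to\infty$.
\end{lem}

\begin{proof}
In the coordinates $(\tau,q)$, the arc $\gamma_C$ is $q=s\hat\Gamma(s,\alpha)$. Here $s=1-\tau$, and $\hat\Gamma(0,\alpha)=u_*$ is independent of $\alpha$. The function $d=q-s\hat\Gamma$ equals $z$ times a smooth factor $\asymp s$, and
\[
\pp_qd=1,\qquad \pp_\tau d=u_*+O(s),\qquad \pp_\alpha d=O(s^2).
\]
Since $\pp_\alpha q_j>0$ and $\pp_\alpha\tau_j\ge\pp_\alpha\tau_1>0$, the total $\alpha$-derivative of $d$ at the $j$th return is at least $\frac12u_*\pp_\alpha\tau_j$ for large $j$. Hence $\pp_\alpha z_j\ge K^{-1}(1+|\pp_\alpha s_j|)/s_j$, which gives the claims about $\alpha$.

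The velocity $\beta$ adds $\beta(t+\alpha)$ to the first flight. So $\pp_\beta\tau_1=T/W>0$ and $\pp_\beta W=gT/W-1$. By~\eqref{e:data},
\[
W^2\,\pp_\beta\log q_1=gT-W-TW\,\frac{\dot g}g
=\frac{T^3(D^2-DT+3T^2)}{30(D-T)}>0 .
\]
Lemma~\ref{l:order}(ii) now gives $\pp_\beta\tau_j>0$ and $\pp_\beta q_j>0$ for all $j$. Therefore $\pp_\beta z_j>0$ for large $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:cascade}}

The first flight is $(t-A)^3$ times a smooth function that is positive at $A$. So transverse returns of the release orbit depend smoothly on the parameters, up to and including $\eta=0$.

\medskip\noindent\emph{Near the limiting value.}
Normalise the full family by $B=0$, $C=1$, with parameters $(\eta,\alpha)$, and consider the map~\eqref{e:saddle} at $C$. For fixed $\eta$ regard $\alpha$ as a third coordinate, which is left unchanged by the map. We make the following choices in order, uniformly for $(\eta,\alpha)$ near $(0,\alpha_\infty)$.

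First choose a box $0\le s\le\bar s$, $|z|\le\bar z$, so small that on it the map multiplies $\delta z$ by at least a fixed $\mu_0>1$ whenever $|\delta s|+|\delta\alpha|\le\delta z$. Next choose $i$ with $\zeta_i(0)<\bar z/2$. Then choose $\omega\in(0,1)$ so small that, for small $s$, the function $z-\zeta_i$ has positive derivative on the nonzero vectors of the cone
\[
|\delta s|+|\delta\alpha|\le\omega\,\delta z .
\]
For a vector in this cone, the new value of $|\delta s|+|\delta\alpha|$ is at most $(\omega+K\bar s)\,\delta z$. So after reducing $\bar s$, the cone is invariant in the box, and $K^{-1}<\zeta_i<\bar z$ there.

By Lemma~\ref{l:trans} we can now fix $j$ such that, at $(0,\alpha_\infty)$, the $j$th return lies inside the box and its $\alpha$-derivative lies inside the cone. This persists for $\alpha$ in an interval $J$ about $\alpha_\infty$ and all small $\eta$.

The equation $z_j=0$ defines a smooth function $\alpha_\infty(\eta)$, and $z_j\asymp\alpha-\alpha_\infty(\eta)$ on $J$. Theorem~\ref{t:neg} then gives (ii) for $\alpha\in J$.

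For $l\ge0$, let $J_l$ be the set of $\alpha\ge\alpha_\infty(\eta)$ in $J$ for which returns $j,\dots,j+l$ all lie in the box. By cone invariance and induction, $J_l$ is an interval, and on it both $z_{j+l}$ and $z_{j+l}-\zeta_i$ have positive derivative. At its left end $z_{j+l}=0$. For all $l\ge l_0$, with $l_0$ independent of $\eta$, we have $z_{j+l}=\bar z$ at its right end.

For such $l$, therefore, $z_{j+l}-\zeta_i$ has a unique zero in $J_l$. This zero is simple, and so it is smooth in $\eta$. We call it $\alpha_n(\eta)$, where $n=j+l+i+1$. To the right of $J_l$, one of the returns $j,\dots,j+l$ has $z>\bar z>\zeta_i$. Hence Theorem~\ref{t:neg}(iv) gives (i) on $J$ for all large $n$.

At $\alpha_n(\eta)$ we have $z_{j+l}\asymp1$, so~\eqref{e:distort} gives
\[
\alpha_n(\eta)-\alpha_\infty(\eta)\asymp\mu(\eta,\alpha_n)^{-n}.
\]
The left side is thus exponentially small in $n$, and we may replace $\mu(\eta,\alpha_n)$ by $\mu(\eta,\alpha_\infty)$. This proves (iii) for large $n$.

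\medskip\noindent\emph{The other parameter values.}
Return to the coordinate $\theta$. Only finitely many $n$ remain. For each of them, the graze in Proposition~\ref{p:model} is a nondegenerate minimum whose value crosses zero simply. So it continues to a unique smooth curve $\theta_n(\eta)$, and (i) holds near that curve.

Away from these values and from $\theta_\infty(0)$, the model orbit for $0<\theta\le1$ is either regular, or escapes after finitely many transverse returns. Both properties are open in $(\eta,\theta)$, by Proposition~\ref{p:regular} and Lemma~\ref{l:escape}.

Finally, near $\theta=0$ make the further substitution $t\to\theta t$, $x\to\theta^4x$. The resulting family is smooth in $(\eta,\theta)$, and at $(0,0)$ it is $\ddot x=t(1-t)$. Its release orbit is regular, as we saw in Proposition~\ref{p:model}. So the release orbit is regular for all small $\eta$ and $\theta$.

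Compactness of $[0,1]$ now gives a single $\eta_0$. The curves are strictly ordered because a graze is always the last return. \qed

\subsection{Negative triple zero}

Now $C$ is a fixed point, and one orbit may arrive there with a cubic graze. Its last impact before $C$ is the tip of the discontinuity arc in the swan portrait of~\cite[Section 6]{C10}. Let $N^-$ be the number of impacts of this orbit before time $C$.

\begin{theo}\label{t:reverse}
For a negative versal unfolding and each $n\ge1$, there is a smooth germ $\theta_n^-(\eta)$ at $\eta=0$ such that $N^-$ changes from $n-1$ to $n$ as $\theta$ increases through $\theta_n^-(\eta)$. On this curve $G^n(\tau,0)=C$ for some $\tau<A$. The values $\theta_n^-(0)$ increase strictly to $1$.
\end{theo}

\begin{proof}
Reversing time gives a positive unfolding, with $\rho$ replaced by $\rho^{-1}$ and $\theta$ by $1-\theta$. The orbit in question becomes the release orbit. Apply Proposition~\ref{p:model} with restitution coefficient $1/r>1$. Each of its grazes continues to small $\eta$ by the Implicit Function Theorem, and is the last return by Lemma~\ref{l:escape}.
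\end{proof}

In contrast with Theorem~\ref{t:cascade}, we do not assert here that the range of $\eta$ is independent of $n$.

\section{A topological modulus}

Consider a member of a positive versal unfolding with three zeros. Let $\mathcal K$ be the union of the release orbit and the segment $[A,C]$ of the $\tau$-axis. Two such systems are \emph{locally conjugate} if there is a homeomorphism $H:U\to U'$, between neighbourhoods of $\mathcal K$ and $\mathcal K'$ in the half-plane, such that for all $w,w_1\in U$
\[
G(w)=w_1\iff G'(H(w))=H(w_1).
\]

The points $A$ and $C$ are the only non-fixed points in the closure of the fixed set, and $C$ has no image. So the number of returns of the release orbit is invariant under local conjugacy, and so is the property of converging to $C$. Each unfolding therefore contains infinitely many conjugacy classes. On the limiting curve there is also a continuous invariant.

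\begin{theo}\label{t:modulus}
Let two systems belong to positive versal unfoldings, each on its curve $\theta=\theta_\infty(\eta)$ with $\eta>0$ sufficiently small. If they are locally conjugate, then they have the same restitution coefficient.
\end{theo}

\begin{proof}
Choose small neighbourhoods $U_A,U_C\subset U$ of $A$ and $C$. Consider the maximal forward orbits in $U$ whose first $n$ points lie in $U_A$ and which later meet $U_C$. Let $m_n$ be the least number of points that such an orbit has in $U_C$. We show that, for all sufficiently small $U_A$ and $U_C$,
\begin{equation}\label{e:kappa}
m_n=\kappa n+O(1),\qquad \kappa=\frac{2\log(1/\lam)}{\log\mu}.
\end{equation}
Since $H$ takes $A,C$ to $A',C'$, it preserves the numbers $m_n$ for corresponding neighbourhoods. So~\eqref{e:kappa} makes $\kappa$ an invariant.

A solution with small data $(x,\dot x)=(\xi,\beta)$ at time $A$ has a transverse zero near the first return of the release orbit. Follow it through this impact and on to its $j$th return, where $j$ is fixed and large. Its offset from $\gamma_C$ is then a smooth function
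\begin{equation}\label{e:trans}
z=c_1\xi+c_2\beta+O(\xi^2+\beta^2).
\end{equation}
By Lemma~\ref{l:trans} and continuity, $c_2>0$ for small $\eta$.

\medskip\noindent\emph{Lower bound.}
Apply Theorem~\ref{t:neg} at $A$, with a window about $A$. An orbit that reaches $U_C$ cannot lie on or below $\gamma_A$. So if it has $n$ points in $U_A$, it leaves that window from a point of size at most $K\lam^n$. Extend the solution through this point to time $A$, ignoring the obstacle. Its data there satisfy $|\xi|+|\beta|\le K\lam^{2n}$.

For large $n$ the orbit therefore follows the release orbit inside $U$, and~\eqref{e:trans} gives $|z|\le K\lam^{2n}$. By~\eqref{e:distort} at $C$, it has at least $\kappa n-O(1)$ points in $U_C$.

\medskip\noindent\emph{Upper bound.}
Take a vertical segment that starts on $\gamma_A$ and runs upwards to a point whose flight passes time $A$. Choose it so close to $A$ that its orbits remain in $U_A$ until they leave the window. Move up the segment to the first point for which it fails that the first $n$ returns precede $A$.

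Returns at times $\le A$ are transverse. By continuity, one of the first $n$ returns of this point therefore occurs exactly at time $A$, with positive velocity. It must be the $n$th, since otherwise the next return would fail to precede $A$ for slightly lower points too.

This orbit leaves the window from a point $(A,\beta)$, and $\beta\asymp\lam^{2n}$ by Theorem~\ref{t:neg}(iii). Here $\xi=0$, so~\eqref{e:trans} gives $z>0$ and $z\asymp\lam^{2n}$. By Theorem~\ref{t:neg}(iii) at $C$, the orbit escapes after $\kappa n+O(1)$ further returns. For large $n$ it stays in $U$ and meets $U_C$. This proves~\eqref{e:kappa}.

\medskip\noindent\emph{Recovering $r$.}
Put $\lam=e^{-y}$ and $\psi(y)=\log\bigl((2+\lam)/(1+2\lam)\bigr)$. Then $\psi(0)=0$ and $\psi'(y)=3/(5+4\cosh y)$. By~\eqref{e:k1},
\[
\log r=\psi(y)-2y,\qquad \kappa=\frac2{1+2\psi(y)/y}.
\]
Since $\psi'\le\frac13$, the coefficient $r$ decreases strictly with $y$. Since $\psi$ is strictly concave for $y>0$, the ratio $\psi(y)/y$ decreases strictly from $\frac13$ to $0$. Hence $\kappa$ decreases strictly from $2$ to $\frac65$ as $r$ runs from $0$ to $1$, and so it determines $r$.
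\end{proof}

In particular, no positive versal unfolding is structurally stable as a family, since $r$ can be perturbed without changing $a$. If $r$ varies along the limiting curve, a single family contains uncountably many local conjugacy classes.

\section{Higher codimension and global dynamics}

An unfolding of a zero of order $k$ is versal if, after the preparation theorem and a shift of time, the coefficients of $1,t,\dots,t^{k-2}$ in its monic polynomial can be taken as parameters.

\begin{cor}
Every versal unfolding of a zero of order $k\ge4$ contains positive versal unfoldings of triple zeros, arbitrarily close to the central parameter. It therefore contains the cascades of Theorem~\ref{t:cascade} and the connections of Theorem~\ref{t:modulus}.
\end{cor}

\begin{proof}
Take the polynomial $(t-t_0)^3(t-t_1)(t-t_2)^{k-4}$, with small roots of sum zero and $t_2<t_0$. Place $t_1$ on the side of $t_0$ that makes $a'''(t_0)>0$. Varying the constant and linear coefficients unfolds the triple zero versally.
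\end{proof}

Thus the dynamics at a single graze has a uniform description at every finite order, while the unfoldings become infinitely varied as soon as two parameters are present. We do not claim that the curves found here exhaust the two-parameter bifurcation set, since other orbits may contribute further curves. The release orbit is, however, followed by every motion that comes to rest before $A$. So in a periodically forced system, any periodic motion with such a resting phase changes its sequence of impacts on the curves $\theta_n$. What happens to it then depends on the dynamics outside the window, and is a problem of the kind considered in~\cite{APB,DF}.

\end{document}
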